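\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\inp}[2]{\langle #1|#2\rangle}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The Optimal Quantum Direct Product Theorem for Boolean Functions,
with an Application to Time-Space Tradeoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact threshold and the best possible decay rate in the strong direct product theorem for quantum query complexity. Let $A$ be the adversary bound of a Boolean function $f$. We show that computing $k$ instances of $f$ takes $(\frac12+o(1))kA$ queries as $k\to\infty$, uniformly in $f$. An algorithm that has only a fraction $s<1$ of these $kA/2$ queries succeeds with probability at most $\Phi(s)^k$, for an explicit $\Phi(s)<1$. The function $\Phi$ cannot be lowered at any $s$, even for symmetric partial functions. We also prove an XOR lemma that is optimal in the same sense. The lower bounds use the Cayley transform of an adversary matrix as a potential. Finally, we use the same matrix to obtain a time-space tradeoff for algorithms with quantum advice.
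\end{abstract}

\section{Introduction}

\subsection{A new multiplicative adversary matrix}

The quantum query model charges an algorithm only for its accesses to the input. For a single instance of a Boolean function $f$, this cost is well understood. The adversary method of Ambainis~\cite{amb}, extended to negative weights by H{\o}yer, Lee, and \v{S}palek~\cite{hls}, gives a lower bound $\Adv(f)$. Reichardt~\cite{rei09,rei11} showed that the bounded-error complexity $Q_2(f)$ is $\Theta(\Adv(f))$.

The method puts a superposition of inputs in a separate register. It then bounds the amount that one query can \emph{add} to the expectation of a matrix $G$ on that register. This says little about exponentially small success probabilities. To reach those, Ambainis, \v{S}palek, and de Wolf~\cite{asw} used a potential that a query can only \emph{multiply} by a small factor, built from the eigenspaces of a symmetric function. \v{S}palek~\cite{spa} turned this into the multiplicative adversary method. Ambainis, Magnin, Roetteler, and Roland~\cite{amrr} and Lee and Roland~\cite{lr} then obtained a multiplicative potential for every $f$, by taking an affine function of $G$.

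We use the Cayley transform instead:
\[
\Gamma=(I-bG)(I+bG)^{-1},\qquad \|G\|=1,\quad 0\le b<1 .
\]
Roughly speaking, a potential needs a large condition number to detect small success probabilities, and this lets it grow faster. For an affine function of $G$, the standard bound on the growth per query is linear in the condition number. For the Cayley transform we prove a bound proportional to its square root. The resulting theorems lose nothing, not even a constant factor in the exponent.

\subsection{Optimal direct product theorems for Boolean functions}

Let $f^{(k)}$ be the problem of computing $k$ independent instances of $f$, and $f^{\oplus k}$ the problem of computing the parity of the $k$ values. A strong direct product theorem (DPT) says that for some small constant $\alpha>0$, algorithms for $f^{(k)}$ with $\alpha kQ_2(f)$ queries have success probability $2^{-\Omega(k)}$.

Klauck, \v{S}palek, and de Wolf~\cite{ksw} proved this for OR, and the main result of~\cite{asw} extends it to symmetric functions. Sherstov~\cite{she} proved it whenever the polynomial method is tight, and Lee and Roland~\cite{lr} proved it for all functions. Two recent papers go further. Beame, Kornerup, and Whitmeyer~\cite{bkw} let the algorithm choose which instances to solve, or output a list of candidate answers. Ben-David and Ebtehaj~\cite{be} treat search problems and arbitrary input distributions. For Boolean $f$ they show that success probability $(\frac12+\eps)^k$ needs $\Omega_\eps(kQ_2(f))$ queries. They also characterize the amortized cost of a given success rate, up to a constant factor, by an optimization over multiplicative adversary matrices.

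These results leave two questions. At how many queries does the exponential decay set in, and how fast is it? We answer the first for every Boolean function, total or partial:
\begin{quote}
The bounded-error quantum query complexities of $f^{(k)}$ and $f^{\oplus k}$ both equal $(\frac12\pm O(k^{-1/6}))\,k\Adv(f)$, with an absolute constant in the $O(\cdot)$.
\end{quote}
For the $t$-threshold function on $n$ bits, the central case of~\cite{asw}, we have $\Adv(f)=\sqrt{t(n-t+1)}$ \cite[Proposition~3.32]{bel}. So the critical number of queries is $\frac k2\sqrt{t(n-t+1)}$.

For the second question, we measure a budget of $T$ queries by the ratio $s=2T/(k\Adv(f))$. Define
\[
\Phi(s)=\inf_{\lambda\ge0}\ \frac{1+e^{-2\lambda}}{2}\,e^{s\sinh\lambda},
\qquad
\Psi(s)=\inf_{\lambda\ge0}\ e^{-\lambda}\,e^{s\sinh\lambda}.
\]
Both are less than 1 for every $s<1$. Our main result is the following:
\begin{quote}
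For every Boolean $f$ and every $k$, a $T$-query quantum algorithm computes $f^{(k)}$ with success probability at most $\Phi(s)^k$, and $f^{\oplus k}$ with bias at most $\Psi(s)^k$. Neither function can be lowered at any $s\in(0,1)$, even for symmetric partial $f$.
\end{quote}
For small $s$ the gain over earlier bounds is more than a constant factor. The XOR lemma of~\cite{lr} bounds the bias by $O(s)^{k/2}$, whereas $\Psi(s)^k\le(es/2)^k$. Also $\Phi(s)=\frac12+\Theta(s^{2/3})$. Hence success probability $(\frac12+\eps)^k$ needs $\Omega(\eps^{3/2}kQ_2(f))$ queries, and the exponent $3/2$ is optimal. Solving the instances separately gives at most $(\frac12+O(s))^k$, so the matching algorithm has to process them jointly.

Every function comes close to $\Phi$. With $H$ the binary entropy function, we show:
\begin{quote}
For every Boolean $f$ and $s\le1$, success probability $2^{-k(1-H(s/2))-o(k)}$ is achievable for $f^{(k)}$.
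\end{quote}
For example, take $s=1/2$, and use $e^{-\lambda}=5/8$ to bound $\Phi$. Once $k$ exceeds an absolute constant, the optimal success probability lies between $0.877^k$ and $0.888^k$, whatever the function is.

\subsection{Time-space tradeoffs for algorithms with advice}

Suppose we may preprocess $k$ instances of $f$ at no cost, but can store only $S$ qubits. We are then asked for the value of a random instance, and may make $T$ queries. For decision games in the random oracle model, Hhan, Jo, and Liu~\cite{hjl} bound the contribution of the advice by a term of order $\sqrt{ST/k}$, where $T$ also counts the challenger's queries. That term is optimal for general games. We show that for evaluating a Boolean function under its hard distribution, the factor $T$ disappears:
\begin{quote}
The bias of every such algorithm is $O\big(T/Q_2(f)+\sqrt{S/k}\big)$.
\end{quote}

\noindent{\bf Remarks:}

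1. Our algorithms build on the work of Belovs and Yolcu~\cite{by}, who identified the adversary bound with a ``Las Vegas'' query count. Their conversion to an ordinary algorithm loses a factor that depends on the error. We show that this loss vanishes over many instances. We also use van Dam's oracle interrogation~\cite{dam}.

2. The curves $\Phi(s)$ and $2^{H(s/2)-1}$ are both optimal as bounds for all $f$. We do not determine where a given function lies between them. The functions that approach $\Phi$ are partial, and we do not know whether total ones can.

\section{Preliminaries}

Throughout, $f:\D\to\{\pm1\}$ is non-constant and $\D\subseteq\{0,1\}^n$. A query is the map $O_x:\ket{i}\mapsto(-1)^{x_i}\ket{i}$ for $i\in\{0,\ldots,n\}$, where $x_0=0$, tensored with the identity on the workspace. This is equivalent, query for query, to the usual bit-flip oracle. With $k$ instances $x^1,\ldots,x^k$, the index register also names the instance, possibly in superposition. The \emph{bias} of a $\pm1$-valued output is the probability that it is right minus the probability that it is wrong. For $0<\eps<1/2$, $Q_\eps$ denotes query complexity with worst-case error $\eps$. As is customary, $Q_2$ stands for $Q_{1/3}$.

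Let $\Delta_i[x,y]$ be 1 if $x_i\ne y_i$ and 0 otherwise, and let $\circ$ be the entrywise product. The adversary bound is
\[
A=\Adv(f)=\max_G\frac{\|G\|}{\max_i\|G\circ\Delta_i\|}\ \ge 1,
\]
where $G$ ranges over nonzero real symmetric $\D\times\D$ matrices with $G[x,y]=0$ whenever $f(x)=f(y)$. We use the following known results.
\begin{itemize}
\item {\bf Dual adversary}~\cite{rei09}. There are real vectors $u_{x,i}$ such that $\sum_i\|u_{x,i}\|^2\le A$ for all $x\in\D$, and $\sum_{i:x_i\ne y_i}\inp{u_{x,i}}{u_{y,i}}=1$ whenever $f(x)\neq f(y)$.
\item {\bf Tightness}~\cite{hls,rei11}. $Q_2(f)=\Theta(A)$.
\item {\bf Robust search}~\cite{bnrw}. Suppose a $k$-bit string has weight at most $t$, where $1\le t\le k$, and each bit is computed by a bounded-error quantum subroutine. Then the whole string can be found with bounded error using $O(\sqrt{kt})$ calls to the subroutines and their inverses.
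\item {\bf Hypercontractivity}~\cite[Chapter~9]{od}. For $0\le\eta\le1$, let $N_\eta$ be the $k$-th tensor power of $\frac12\left(\begin{smallmatrix}1+\eta&1-\eta\\1-\eta&1+\eta\end{smallmatrix}\right)$. Then $\langle h,N_\eta h\rangle\le\|h\|_{1+\eta}^2$ for all $h:\{\pm1\}^k\to\mathbb R$, under the uniform measure.
\end{itemize}

\section{Direct Product Theorem for Boolean Functions}\label{sec:dpt}

\begin{theorem}\label{th:main}
For every $f$ there is a distribution $\mu$ on $\D$ such that the following holds for all $k\ge1$ and $T\ge0$, with $s=2T/(kA)$. On inputs from $\mu^k$, every $T$-query quantum algorithm computes $f^{(k)}$ with success probability $\sigma\le\Phi(s)^k$, and $f^{\oplus k}$ with bias $\beta\le\Psi(s)^k$.
\end{theorem}

The bounds then also hold in the worst case. In Appendix~\ref{app:est} we check that for $0\le s\le1$,
\begin{equation}\label{eq:est}
\Psi(s)\le\Phi(s)\le e^{-(1-s)^2/3},\qquad
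\Phi(s)\le\tfrac12e^{3(s/4)^{2/3}},\qquad
\Psi(s)\le es/2 .
\end{equation}
Since $Q_2(f)=O(A)$, the theorem contains the main result of~\cite{asw}. We give the proof here, deferring one matrix computation to the appendix.

Take an optimal $G$, scaled so that $\|G\|=1$ and $\|G\circ\Delta_i\|\le1/A$. Let $F$ and $Z_i$ be the diagonal matrices with entries $f(x)$ and $(-1)^{x_i}$. Then
\begin{equation}\label{eq:G}
FGF=-G,\qquad \|G-Z_iGZ_i\|=2\|G\circ\Delta_i\|\le 2/A .
\end{equation}
The spectrum of $G$ is thus symmetric, so there is a real unit vector $\psi$ with $G\psi=\psi$. Put $\mu(x)=\psi_x^2$. Fix $\lambda\ge0$, and define $b$, $\Gamma$, and $\kappa$ by
\[
b=\tanh(\lambda/2),\qquad \Gamma=(I-bG)(I+bG)^{-1},\qquad \sinh\kappa=\frac{\sinh\lambda}{A}.
\]
The spectrum of $\Gamma$ lies in $[e^{-\lambda},e^\lambda]$, and
\begin{equation}\label{eq:Gamma}
\Gamma\psi=e^{-\lambda}\psi,\qquad F\Gamma F=\Gamma^{-1}.
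\end{equation}
The following lemma, proved in Appendix~\ref{app:step}, bounds the effect of one query.

\begin{lemma}\label{lem:step}
$Z_i\Gamma Z_i\preceq e^{2\kappa}\Gamma$ for every $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Add an input register $(\C^\D)^{\otimes k}$ in the state $\psi^{\otimes k}$. A query to bit $i$ of instance $l$ now applies $Z_i$ to the $l$-th factor. Measuring this register at the end reproduces a run on inputs from $\mu^k$.

The potential is the expectation of $\Gamma_k=\Gamma^{\otimes k}$. It starts at $e^{-\lambda k}$, and the algorithm's own unitaries do not change it. A query is block diagonal in the index register, so by Lemma~\ref{lem:step} it multiplies the potential by at most $e^{2\kappa}$. If $\varphi_y$ is the part of the final state with output $y$, then
\begin{equation}\label{eq:pot}
\sum_y\bra{\varphi_y}\Gamma_k\ket{\varphi_y}\le e^{2\kappa T-\lambda k}.
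\end{equation}

For $z=\pm1$, let $P_z$ project onto the inputs with $f(x)=z$. Write
\[
\Gamma^{-1}=\tfrac12(\Gamma^{-1}+\Gamma)+\tfrac12(\Gamma^{-1}-\Gamma).
\]
By~\eqref{eq:Gamma}, the first term commutes with $F$ and the second anticommutes with it. Hence
\begin{equation}\label{eq:blocks}
\|P_z\Gamma^{-1}P_z\|\le\cosh\lambda,\qquad \|P_z\Gamma^{-1}P_{-z}\|\le\sinh\lambda .
\end{equation}
For every projector $P$ on the input register, writing $P\varphi=(P\Gamma_k^{-1/2})\Gamma_k^{1/2}\varphi$ gives
\begin{equation}\label{eq:proj}
\|P\varphi\|^2\le\|P\Gamma_k^{-1}P\|\cdot\bra\varphi\Gamma_k\ket\varphi .
\end{equation}
Apply this to $\varphi_y$ with $P=P_{y_1}\otimes\cdots\otimes P_{y_k}$, and sum over $y$:
\begin{equation}\label{eq:fine}
\sigma\le e^{2\kappa T}(e^{-\lambda}\cosh\lambda)^k .
\end{equation}

For the parity, \eqref{eq:Gamma} gives $F=\Gamma^{1/2}F\Gamma^{1/2}$, so $\pm F^{\otimes k}\preceq\Gamma_k$. Therefore
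\[
\beta=\sum_{y=\pm1}y\bra{\varphi_y}F^{\otimes k}\ket{\varphi_y}\le e^{2\kappa T-\lambda k}.
\]
Finally, $2\kappa T\le2T\sinh\kappa=ks\sinh\lambda$. Taking the infimum over $\lambda$ proves both bounds.
\end{proof}

The same proof covers the list-decoding problem of Ben-David and Blais~\cite{bb}. The quantum DPT for this problem is due to~\cite{bkw}, who also use a hypercontractive estimate. We obtain an explicit version.

\begin{corollary}
Suppose a $T$-query algorithm outputs a list of at most $2^{k-\ell}$ strings. For every $\lambda\ge0$, the probability under $\mu^k$ that the list contains the value of $f^{(k)}$ is at most
\[
e^{(2T/A)\sinh\lambda}\;2^{-\ell\tanh\lambda}.
\]
This is $2^{-\Omega(\ell)}$ for suitable $\lambda$ whenever $T\le c\ell A$ for a constant $c<(\ln2)/2$.
\end{corollary}

\begin{proof}
For a list $L$, let $P$ project onto the inputs whose value is in $L$. The norm of a block matrix is at most the norm of the matrix of its block norms. So by~\eqref{eq:blocks}, $e^{-\lambda k}\|P\Gamma_k^{-1}P\|$ is at most the norm of the $L\times L$ submatrix of $N_\eta$, where $\eta=e^{-2\lambda}$. For $h$ supported on $L$, hypercontractivity and H\"older's inequality give
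\[
\langle h,N_\eta h\rangle\le\|h\|_{1+\eta}^2\le2^{-\ell(1-\eta)/(1+\eta)}\|h\|_2^2=2^{-\ell\tanh\lambda}\|h\|_2^2 .
\]
Now use \eqref{eq:pot} and \eqref{eq:proj}. For the last statement, take $\lambda$ a small constant.
\end{proof}

\section{Algorithms for All Boolean Functions}\label{sec:alg}

The previous section showed exponential decay below $kA/2$ queries. Here we show that this threshold is right for every function.

\begin{theorem}\label{th:alg}
The following hold for every $f$ and $k\ge2$, with implied constants independent of $f$.
\begin{enumerate}
\item If $s=2T/(kA)\le1$, then some $T$-query algorithm computes $f^{(k)}$ with worst-case success probability at least $2^{-k(1-H(s/2))-O(\sqrt k\log k)}$.
\item For $0<\eps<1/2$,
\[
\tfrac12kA-O_\eps(A\sqrt k)\le Q_\eps(f^{\oplus k})\le Q_\eps(f^{(k)})\le\tfrac12kA+O_\eps(Ak^{5/6}).
\]
\end{enumerate}
\end{theorem}

The exponent in part 1 cannot be improved in general. For $f(x)=(-1)^{x_1}$ we have $A=1$ and $\kappa=\lambda$, and \eqref{eq:fine} with $e^{-2\lambda}=s/(2-s)$ gives $\sigma\le2^{-k(1-H(s/2))}$. This one-bit case was already known~\cite{dam,fggs}.

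\subsection{Transducers}

We use a variant of the transducers of~\cite{by,bjy}. A \emph{transducer} is an input-independent isometry $V:\C\oplus\W\to\K\oplus\W$. Here $\K$ is an output space and $\W$ is a workspace on which $O_x$ acts, both finite-dimensional. Feed in amplitude 1, and then alternate $V$ with queries:
\[
\tau_0\oplus v_0=V(1\oplus0),\qquad \tau_j\oplus v_j=V(0\oplus O_xv_{j-1}).
\]
Thus $\tau_j$ is the part of the state that is output after exactly $j$ queries. For $|w|<1$, the \emph{transfer function} $\tau_x(w)=\sum_j\tau_jw^j$ and the series $v_x(w)=\sum_jv_jw^j$ satisfy
\begin{equation}\label{eq:fix}
V\big(1\oplus wO_xv_x(w)\big)=\tau_x(w)\oplus v_x(w).
\end{equation}
They are the only solution of~\eqref{eq:fix}, since $|w|<1$. Taking norms gives
\begin{equation}\label{eq:norm}
1-\|\tau_x(w)\|^2=(1-|w|^2)\,\|v_x(w)\|^2 .
\end{equation}
We turn a transducer into an algorithm by starting it at a superposition of times. This is the construction of~\cite{by} with general weights; geometric weights appear in~\cite{be}. Write $[w^j]$ for the coefficient of $w^j$. In Appendix~\ref{app:clock} we prove:

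\begin{lemma}\label{lem:clock}
Let $a(w)=\sum_ja_jw^j$ with $\sum_j|a_j|^2=1$. For every transducer and all $k$ and $T$, there is a $T$-query algorithm whose final state, projected onto a fixed subspace, is
\[
\sum_{j=0}^T\ket j\otimes[w^j]\Big(a(w)\,\tau_{x^1}(w)\otimes\cdots\otimes\tau_{x^k}(w)\Big).
\]
\end{lemma}

We call the first register the \emph{clock}. The next lemma gives a transducer that approximates $f$ near $w=1$. Its inequality is a form of Julia's lemma from complex analysis.

\begin{lemma}\label{lem:julia}
There is a real transducer with $\K=\C$ such that $g_x=f(x)\tau_x$ satisfies
\[
1-g_x(\rho)\le A\,\frac{1-\rho}{1+\rho}\,\big(1+g_x(\rho)\big)\qquad\text{for all }x\in\D\text{ and }0\le\rho<1 .
\]
\end{lemma}

\begin{proof}
Write $f(x)=(-1)^{c_x}$, and let $u_x=\sum_i\ket i\ket{x_i\oplus c_x}\otimes u_{x,i}$. Then $\|u_x\|^2\le A$, and $\inp{u_x}{u_y}=1$ if $f(x)\ne f(y)$. A query followed by a phase flip on the middle qubit maps $u_x$ to $f(x)u_x$. Hence for all $x,y\in\D$,
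\[
1+\inp{O_xu_x}{O_yu_y}=1+f(x)f(y)\inp{u_x}{u_y}=f(x)f(y)+\inp{u_x}{u_y}.
\]
So there is a real orthogonal $V$ with $V(1\oplus O_xu_x)=f(x)\oplus u_x$ for all $x$. The inner product of this equation with~\eqref{eq:fix} gives $1-g_x(\rho)=(1-\rho)\inp{u_x}{v_x(\rho)}$. By Cauchy-Schwarz and~\eqref{eq:norm},
\[
(1-g_x(\rho))^2\le(1-\rho)^2A\,\frac{1-g_x(\rho)^2}{1-\rho^2},
\]
which implies the lemma.
\end{proof}

In the rest of this section, $\tau_x$, $v_x$, and $g_x$ refer to this transducer. Given $0<\delta\le1/2$, we set $\rho=(1-\delta/A)/(1+\delta/A)$. Lemma~\ref{lem:julia} and~\eqref{eq:norm} then give
\begin{equation}\label{eq:rho}
\rho\le e^{-2\delta/A},\qquad g_x(\rho)\ge\frac{1-\delta}{1+\delta},\qquad
\|v_x(\rho)\|^2\le A\,\frac{(1+\delta/A)^2}{(1+\delta)^2}\le A .
\end{equation}
Theorem~\ref{th:alg} is immediate for bounded $k$, so we assume $k\ge8$.

\subsection{Below the threshold}

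\begin{proof}[Proof of Theorem~\ref{th:alg}, part 1]
Let $\delta=k^{-1/2}$ and $d=\max(0,\lfloor T/A-\sqrt k\rfloor)$. Since $|d-sk/2|\le\sqrt k+1$, we have $\binom kd\ge2^{kH(s/2)-O(\sqrt k\log k)}$. It therefore suffices to succeed with probability $2^{-k}\binom kde^{-O(\sqrt k)}$. For $d=0$, guessing does this.

For $d\ge1$ we follow van Dam~\cite{dam}. Prepare the uniform superposition of all $d$-element sets $J\subseteq[k]$ on $k$ qubits. Controlled on $J$, apply Lemma~\ref{lem:clock} to the instances in $J$, with $a(w)=\sqrt{1-\rho^2}/(1-\rho w)$. Then apply Hadamard gates to the $k$ qubits and measure them. The amplitude of the correct answer with clock value $j\le T$ is
\[
\sqrt{2^{-k}\tbinom kd}\;c_j,\qquad\text{where } c_j=[w^j]\big(a(w)h(w)\big),\quad h(w)=\E_J\prod_{l\in J}g_{x^l}(w).
\]
Since $|h|\le1$ on the unit disc, $\sum_{j\ge0}c_j^2\le1$. Also $\sum_{j\ge0}a_jc_j=\sqrt{1-\rho^2}\,a(\rho)h(\rho)=h(\rho)$. By Cauchy-Schwarz, the terms with $j>T$ contribute at most $\rho^{T+1}$ to this sum. So by~\eqref{eq:rho},
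\[
\Big(\sum_{j\le T}c_j^2\Big)^{1/2}\ge h(\rho)-\rho^{T+1}
\ge\Big(\frac{1-\delta}{1+\delta}\Big)^d-e^{-2\delta T/A}
\ge e^{-2\delta d}\,(e^{-1}-e^{-2}).
\]
The last step uses $\frac{1-\delta}{1+\delta}\ge e^{-2\delta-\delta^3}$, $d\delta^3\le1$, and $T/A\ge d+1/\delta$. As $\delta d\le\sqrt k$, we are done.
\end{proof}

\subsection{At the threshold}

To succeed with high probability we spread the starting time over a window. Each instance delays the window by at most $A/2$ queries and distorts it slightly. The delays add up linearly, but the window width needed to absorb the distortion grows only like $\sqrt k$. Appendix~\ref{app:delay} proves the precise statement:

\begin{lemma}\label{lem:delay}
Suppose a transducer has transfer functions $\tilde\tau_x$ that are analytic on a neighborhood of the closed unit disc. Suppose there are $B\ge1$ and $D_x\in[0,A/2]$ such that
\[
\big|\inp{\tilde\tau_x(1)}{\tilde\tau_x(e^{\ii\omega})}-e^{\ii D_x\omega}\big|\le B^2\omega^2\qquad\text{for all }x\in\D\text{ and real }\omega .
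\]
Then for every $\eta>0$, an algorithm with $kA/2+O_\eta(B\sqrt k)$ queries prepares $\bigotimes_l\tilde\tau_{x^l}(1)$, tensored with some clock state, up to Euclidean distance $\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:alg}, part 2]
An algorithm for $f^{\oplus k}$ with error $\eps$ and $s\le1$ satisfies $1-2\eps\le e^{-k(1-s)^2/3}$, by Theorem~\ref{th:main} and~\eqref{eq:est}. This gives the lower bound. The middle inequality is clear.

For the upper bound, let $\delta=k^{-1/3}$ and $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. We define a new transducer with output space $\C^2\oplus\W$. Given $\alpha\oplus v$, it forms $\alpha'\oplus v'=V(\alpha/\sqrt2\oplus v)$. It outputs $(\frac{\alpha}{\sqrt2}\ket++\alpha'\ket-)\oplus\sqrt{1-\rho^2}\,v'$, and keeps $\rho v'$ in the workspace. This is an isometry, and its version of~\eqref{eq:fix} is solved by
\[
\tilde\tau_x(w)=\frac{1}{\sqrt2}\Big(\big(\ket++\tau_x(\rho w)\ket-\big)\oplus\sqrt{1-\rho^2}\,v_x(\rho w)\Big),
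\qquad \tilde v_x(w)=\frac{\rho}{\sqrt2}\,v_x(\rho w).
\]
Read $\ket0$ as the answer $1$ and $\ket1$ as $-1$, and answer arbitrarily on $\W$. In $\tilde\tau_x(1)$ the correct answer has amplitude $(1+g_x(\rho))/2\ge1-\delta$.

We check the hypothesis of Lemma~\ref{lem:delay}. The function $\tilde\tau_x$ is analytic for $|w|<1/\rho$. By~\eqref{eq:norm}, its norm is at most 2 for $|w|\le\rho^{-1/2}$, and $\rho^{-1/2}\ge1+\delta/A$. Cauchy's estimates now bound its first two derivatives on the unit circle by $O(A/\delta)$ and $O(A^2/\delta^2)$. Equation~\eqref{eq:norm} for the new transducer gives $\|\tilde\tau_x(1)\|=1$. Differentiating that equation along the real axis at $w=1$ gives
\[
D_x:=\inp{\tilde\tau_x(1)}{\tilde\tau_x'(1)}=\|\tilde v_x(1)\|^2\le A/2,
\]
where we used that all coefficients are real, and then~\eqref{eq:rho}. By Taylor's theorem, the hypothesis holds with $B=O(A/\delta)$.

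Hence $kA/2+O_\eps(Ak^{5/6})$ queries yield $k$ guesses whose distribution is within $\eps/3$ of one in which each guess is wrong with probability at most $2\delta$. By Markov's inequality, at most $6\delta k/\eps$ guesses are wrong, except with probability $2\eps/3$. A guess can be checked with bounded error using $O(A)$ queries. Robust search, repeated $O_\eps(1)$ times, therefore finds all wrong guesses with error $\eps/3$. It uses $O_\eps(Ak\sqrt\delta)=O_\eps(Ak^{5/6})$ queries.
\end{proof}

\section{A Matching Algorithm for Gap Majority}

Here we show that the rates in Theorem~\ref{th:main} are exact.

\begin{theorem}\label{th:tight}
Let $s,\eps\in(0,1)$. There is a symmetric partial function $f$ such that for infinitely many $k$, an algorithm with at most $sk\Adv(f)/2$ queries computes $f^{(k)}$ with worst-case success probability at least $((1-\eps)\Phi(s))^k$. The same holds for $f^{\oplus k}$, with bias $((1-\eps)\Psi(s))^k$.
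\end{theorem}

Let $\nu(x)=\frac1n\sum_i(-1)^{x_i}$. For $0<\theta<1$ and large $n$, define the gap majority function by $f_n(x)=z$ if $|\nu(x)-z\theta|\le n^{-1/3}$, for $z=\pm1$.

\begin{claim}\label{cl:adv}
$\Adv(f_n)\ge(1-o(1))/\theta$ as $n\to\infty$.
\end{claim}

\begin{proof}
Let
\[
\pi_z=\begin{pmatrix}\sqrt{(1+z\theta)/2}\\ \sqrt{(1-z\theta)/2}\end{pmatrix},\qquad
U=\begin{pmatrix}\sqrt{1-\theta^2}&\theta\\-\theta&\sqrt{1-\theta^2}\end{pmatrix}.
\]
Then $U\pi_{-1}=\pi_1$. Let $M$ be the submatrix of $U^{\otimes n}$ with rows $f_n^{-1}(1)$ and columns $f_n^{-1}(-1)$. By Chebyshev's inequality, $\pi_z^{\otimes n}$ has all but $o(1)$ of its squared norm on $f_n^{-1}(z)$. So $\|M\|\ge1-o(1)$. Also, $M\circ\Delta_i$ is a submatrix of $U^{\otimes n}\circ\Delta_i$, which has norm $\theta$. Take $G$ with off-diagonal blocks $M$ and $M^{\mathsf T}$.
\end{proof}

\begin{claim}\label{cl:trans}
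Fix $\lambda>0$ and let $\zeta=e^{-\theta\sinh\lambda}$. For small $\theta$, there is a transducer with $\K=\C$ whose transfer function $\tau(\nu;w)$ depends on $x$ and $n$ only through $\nu=\nu(x)\in(-1,1)$. Its coefficients are continuous in $\nu$, and $\tau(\pm\theta;\zeta)=\pm e^{-\lambda}+O_\lambda(\theta)$.
\end{claim}

\begin{proof}
Let $\W=\C^n$, and let $u$ be the uniform unit vector. Put $p=1-2\theta\cosh\lambda$ and $q=\sqrt{1-p^2}$. For $u^\perp$ orthogonal to $u$, define the unitary $V$ by
\[
V\big(\alpha\oplus(\alpha'u+u^\perp)\big)=(q\alpha'-\ii p\alpha)\oplus\big((q\alpha-\ii p\alpha')u+\ii u^\perp\big).
\]
With $\nu'=\sqrt{1-\nu^2}$, there is a unit vector $u'\perp u$ such that $O_xu=\nu u+\nu'u'$ and $O_xu'=\nu'u-\nu u'$. We solve~\eqref{eq:fix} with $v_x(w)=cu+c'u'$. Its $u'$-component reads $c'=\ii w(\nu'c-\nu c')$. Eliminating $c'$, the $u$-component of $wO_xv_x(w)$ equals $\ii hc$, where
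\[
h=\frac{w(w-\ii\nu)}{1+\ii\nu w}.
\]
The remaining two equations are $c=q+phc$ and $\tau=\ii qhc-\ii p$. Hence $\tau(\nu;w)=\ii(h-p)/(1-ph)$. At $\nu=z\theta$ and $w=\zeta$ we have $h=1-2\theta(\sinh\lambda+\ii z)+O(\theta^2)$, so
\[
\tau(z\theta;\zeta)=\ii\,\frac{e^{-\lambda}-\ii z}{e^{\lambda}+\ii z}+O(\theta)=ze^{-\lambda}+O(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Let $\Lambda(\lambda)=(1+e^{-2\lambda})/2$ for the direct product, and $\Lambda(\lambda)=e^{-\lambda}$ for the parity. The function $\ln\Lambda(\lambda)+s\sinh\lambda$ has slope $s-1<0$ at 0 and tends to infinity. Let $\lambda>0$ minimize it, so that
\begin{equation}\label{eq:stat}
(\ln\Lambda)'(\lambda)=-s\cosh\lambda .
\end{equation}
We first give an algorithm for every number $j$ of queries, and then find a good $j$.

Use the transducer of Claim~\ref{cl:trans}, and let $\bar\tau(w)=\frac12(\tau(\theta;w)-\tau(-\theta;w))$. Take $k=2m$ instances. Both algorithms complement each instance independently with probability $1/2$, and undo this in the output. This costs no queries and makes the values $z_1,\ldots,z_k$ uniformly random. For now, we evaluate the transfer functions at $\nu=\pm\theta$ exactly.

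For the direct product, let $\tan\phi=e^{-\lambda}$. Splitting the incoming amplitude gives a transducer with transfer function $\cos\phi\,\ket++\sin\phi\,\tau(\nu;w)\ket-$. Apply Lemma~\ref{lem:clock} with $a(w)=1$ and $j$ queries. The correct answer with clock value $j$ has amplitude
\[
[w^j]\prod_{l=1}^{2m}\frac{\cos\phi+z_l\sin\phi\;\tau(z_l\theta;w)}{\sqrt2}.
\]
Averaging over the $z_l$ and using convexity, the success probability is at least $|[w^j]\chi(w)^m|^2$, where $\chi=(\cos\phi+\bar\tau\sin\phi)^2/2$.

For the parity, prepare a control qubit in the state $\ket+$. Depending on this qubit, apply Lemma~\ref{lem:clock} to $\tau$ on the first $m$ or on the last $m$ instances, again with $a(w)=1$ and $j$ queries. Let $\alpha_1$ and $\alpha_2$ be the amplitudes of clock value $j$ in the two runs. If the clock shows $j$, measure the control in the basis $\ket\pm$ and output the sign. Otherwise output a random sign. The expected output is $\mathrm{Re}(\overline{\alpha_1}\alpha_2)$. Multiplying by $z_1\cdots z_k$ and averaging, the bias is $|[w^j]\chi(w)^m|^2$, where now $\chi=\bar\tau$.

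In both cases, let $c_{m,j}=[w^j]\chi(w)^m$. By Claim~\ref{cl:trans},
\begin{equation}\label{eq:sum}
\sum_jc_{m,j}\zeta^j=\chi(\zeta)^m,\qquad \chi(\zeta)=\Lambda(\lambda)+O(\theta).
\end{equation}
Fix $\theta,m,j$ and let $n\to\infty$. By continuity in $\nu$, the worst-case success probability or bias on the whole domain of $f_n$ is at least $|c_{m,j}|^2-o(1)$. Theorem~\ref{th:main} and Claim~\ref{cl:adv} therefore imply
\begin{equation}\label{eq:coef}
|c_{m,j}|\le\Lambda(\lambda')^m\,e^{j\theta\sinh\lambda'}\qquad\text{for all }\lambda'\ge0 .
\end{equation}

We locate the dominant terms of~\eqref{eq:sum} as in the proof of Cram\'er's theorem. Fix a small $\eta>0$. For the terms with $j\theta>(s+\eta)m$, use~\eqref{eq:coef} with $\lambda'=\lambda-\gamma$, for a small $\gamma>0$. Summing a geometric series, these terms contribute at most
\[
O_{\theta,\gamma}(1)\Big(\Lambda(\lambda')\,e^{(s+\eta)(\sinh\lambda'-\sinh\lambda)}\Big)^m
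=O_{\theta,\gamma}(1)\Big(\Lambda(\lambda)\,e^{-\eta\gamma\cosh\lambda+O(\gamma^2)}\Big)^m,
\]
where we used~\eqref{eq:stat}. The terms with $j\theta<(s-\eta)m$ obey the same final bound, using $\lambda'=\lambda+\gamma$. Fix $\gamma$ small enough. Then the two tails sum to $O_\theta(1)(\Lambda(\lambda)e^{-\xi})^m$, for some $\xi\in(0,\eta]$ that does not depend on $\theta$.

Now choose $\theta$ so small that $|\chi(\zeta)|\ge\Lambda(\lambda)e^{-\xi/2}$. Only $O_\theta(m)$ terms of~\eqref{eq:sum} lie outside the tails. So for large $m$, some $j$ with $|j\theta/m-s|\le\eta$ has $|c_{m,j}|\zeta^j\ge(\Lambda(\lambda)e^{-\eta})^m$. For this $j$,
\[
|c_{m,j}|^2\ge\Big(\Lambda(\lambda)e^{s\sinh\lambda}\cdot e^{-\eta(1+\sinh\lambda)}\Big)^k .
\]
The first factor in the parentheses is $\Phi(s)$ or $\Psi(s)$. For large $n$, Claim~\ref{cl:adv} gives $j\le(s+2\eta)k\Adv(f_n)/2$.

The logarithms of $\Phi$ and $\Psi$ are concave, hence continuous on $(0,1)$. Running the argument with a slightly smaller $s$ and a small enough $\eta$ thus proves the claimed bounds for one value of $k$. Independent runs on blocks of $k$ instances give them for all multiples of $k$.
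\end{proof}

\section{Time-Space Tradeoff for Algorithms with Advice}

Draw $x=(x^1,\ldots,x^k)$ from $\mu^k$, with $\mu$ as in Section~\ref{sec:dpt}. The algorithm receives an $S$-qubit state that depends arbitrarily on $x$, where $S\ge1$. It then receives a uniformly random $l\in[k]$, makes $T$ queries to $x$, and guesses $f(x^l)$.

\begin{theorem}
The bias of every such algorithm is at most $4T/A+11\sqrt{S/k}$.
\end{theorem}

\begin{proof}
We combine the trace-moment argument of~\cite{hjl} with the identity $F\Gamma F=\Gamma^{-1}$. Let $U_{l,x}$ be the algorithm's unitary and $Y$ its $\pm1$-valued output observable. On the advice register, define
\[
E_{l,x}=\bra0U_{l,x}^\dagger YU_{l,x}\ket0,\qquad M_x=\frac1k\sum_lf(x^l)E_{l,x},
\]
where $\ket0$ is the initial workspace. With $m=2S$, the bias is at most $\E\|M_x\|\le(\E\Tr M_x^m)^{1/m}$.

Expand $\E\Tr M_x^m$ as an average over $(l_1,\ldots,l_m)\in[k]^m$, and a sum over the $2^S$ basis states $y$ of the advice. Each term has the form $\inp{\varphi_0}{\varphi}$, where $\varphi_0=\ket y\otimes\psi^{\otimes k}$. The vector $\varphi$ arises from $\varphi_0$ by $2Tm$ queries, contractions on the algorithm's registers, and applications of $F$ to the factors $l_1,\ldots,l_m$.

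Along this sequence we track the norm $\|(\bigotimes_l\Gamma^{\epsilon_l/2})\varphi\|$. Each sign $\epsilon_l$ starts at $+1$ and flips whenever $F$ is applied to factor $l$. The norm starts at $e^{-\lambda k/2}$. The contractions do not increase it, and by~\eqref{eq:Gamma} the applications of $F$ preserve it. A query multiplies it by at most $e^\kappa$, because Lemma~\ref{lem:step} also holds for $\Gamma^{-1}=F\Gamma F$. Suppose exactly $d$ indices occur an odd number of times among $l_1,\ldots,l_m$. With the final signs, Cauchy-Schwarz gives
\[
|\inp{\varphi_0}\varphi|\le\Big\|\Big(\bigotimes_l\Gamma^{-\epsilon_l/2}\Big)\varphi_0\Big\|\cdot e^{2\kappa Tm-\lambda k/2}=e^{2\kappa Tm}\,r^d,\qquad\text{where }r=e^{-\lambda}.
\]
The average of $r^d$ equals $\E(\frac1k\sum_lX_l)^m$, for independent signs $X_l$ with mean $r$. By the triangle inequality in $L^m$, symmetrization, and Khintchine's inequality, this is at most $(r+2\sqrt{m/k})^m$. Since $2\kappa\le1/(rA)$, the bias is at most
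\[
\sqrt2\,e^{T/(rA)}\big(r+2\sqrt{2S/k}\big).
\]
If $0<T\le A$, take $r=T/A$. If $T=0$, let $r\to0$. If $T>A$, there is nothing to prove.
\end{proof}

Thus constant bias needs $T=\Omega(Q_2(f))$ or $S=\Omega(k)$, and either resource suffices alone. For $S\le k$, the term $\sqrt{S/k}$ has the right order for every $f$. Indeed, the $k$ values are independent uniform signs under $\mu^k$, and storing the majorities of $S$ blocks achieves this bias without queries.

\section{Summary}

We used the Cayley transform of an adversary matrix to prove sharp direct product theorems. For every Boolean function $f$, with $s=2T/(k\Adv(f))$:
\begin{itemize}
\item Both $f^{(k)}$ and $f^{\oplus k}$ have bounded-error complexity $(\frac12+o(1))k\Adv(f)$.
\item For $s\le1$, the optimal success probability for $f^{(k)}$ lies between $2^{-k(1-H(s/2))-o(k)}$ and $\Phi(s)^k$. A single bit attains the lower rate, and gap majority approaches the upper rate.
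\item The bias for $f^{\oplus k}$ is at most $\Psi(s)^k$, and gap majority approaches this rate too.
\item With $S$ qubits of advice about $k$ instances, the bias on a random instance is $O(T/Q_2(f)+\sqrt{S/k})$.
\end{itemize}
Our bounds on the width of the threshold, $A\sqrt k$ from below and $Ak^{5/6}$ from above, do not match. We leave this open, along with the optimal rate for total functions.

\appendix

\section{Proofs from Section~\ref{sec:dpt}}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

Let $G'=Z_iGZ_i$ and $\Gamma'=Z_i\Gamma Z_i$. Since $\Gamma=2(I+bG)^{-1}-I$, and likewise for $\Gamma'$,
\[
\Gamma'-\Gamma=2b\,(I+bG')^{-1}(G-G')(I+bG)^{-1}.
\]
Put $R=\Gamma'^{1/2}\Gamma^{-1/2}$. Multiply the last equation by $\Gamma'^{-1/2}$ on the left and by $\Gamma^{-1/2}$ on the right. Using $(I+bG)^{-1}\Gamma^{-1/2}=(I-b^2G^2)^{-1/2}$, and the same identity for $G'$, we get
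\[
R-(R^\dagger)^{-1}=2b\,(I-b^2G'^2)^{-1/2}(G-G')(I-b^2G^2)^{-1/2}.
\]
By~\eqref{eq:G}, the right-hand side has norm at most
\[
\frac{2b}{1-b^2}\cdot\frac2A=\frac{2\sinh\lambda}{A}=e^\kappa-e^{-\kappa}.
\]
If $R=U_1\Sigma U_2$ is a singular value decomposition, the left-hand side is $U_1(\Sigma-\Sigma^{-1})U_2$. Hence $\|R\|-1/\|R\|\le e^\kappa-e^{-\kappa}$, that is, $\|R\|\le e^\kappa$. So $\Gamma^{-1/2}\Gamma'\Gamma^{-1/2}=R^\dagger R\preceq e^{2\kappa}I$, which is the lemma. \qed

\subsection{Proof of the estimates~(\ref{eq:est})}\label{app:est}

We have $\Psi\le\Phi$ because $\cosh\lambda\ge1$. Take $\lambda=1-s$. Using $\ln\cosh\lambda\le\lambda^2/2$, $\sinh\lambda\le\lambda+\lambda^3/5$, and $s\lambda\le1/4$,
\[
\ln\Phi(s)\le-\lambda+\frac{\lambda^2}2+s\lambda+\frac{\lambda^2}{20}\le-\frac{\lambda^2}3 .
\]
In terms of $r=e^{-\lambda}$,
\[
\ln(2\Phi(s))=\inf_{0<r\le1}\Big(\ln(1+r^2)+\frac s2\Big(\frac1r-r\Big)\Big).
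\]
The choice $r=(s/4)^{1/3}$ bounds this by $3(s/4)^{2/3}$. Conversely, the expression is always at least $r^2/2+s/(2r)-s/2$, which is $\Omega(s^{2/3})$ for small $s$. So $\Phi(s)=\frac12+\Theta(s^{2/3})$. For $\Psi$, the choice $r=s/2$ gives $\Psi(s)\le re^{s/(2r)}=es/2$. The case $s=0$ follows by letting $r\to0$. \qed

\section{Proofs from Section~\ref{sec:alg}}

\subsection{Proof of Lemma~\ref{lem:clock}}\label{app:clock}

First let $k=1$. The algorithm's space is a direct sum of $T+1$ input slots $\C$, of $T+1$ output slots $\K$, of $\W$, and of one spare dimension. Start with amplitude $a_j$ in input slot $j$, for $j=0,\ldots,T$, and put the remaining amplitude in the spare dimension.

In step $j=0,\ldots,T$, apply $V$ from input slot $j$ and $\W$ to output slot $j$ and $\W$. That output slot is still empty, so a unitary on these three summands does this. Between consecutive steps, make one query on $\W$, with the other summands using the index 0. By linearity, output slot $j$ ends up holding $\sum_{i\le j}a_i\tau_{j-i}=[w^j](a(w)\tau_x(w))$.

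For general $k$, chain $k$ copies into one transducer. Its workspace is $\bigoplus_{l=1}^k\K^{\otimes(l-1)}\otimes\W$, and a single query acts on the $l$-th summand as $O_{x^l}$, for all $l$ at once. For $l=1,\ldots,k$ in turn, its isometry applies $I\otimes V$ to the direct sum of the current output $\K^{\otimes(l-1)}$ and the $l$-th summand. Equation~\eqref{eq:fix} is solved by the workspace vector
\[
\bigoplus_{l=1}^k\tau_{x^1}(w)\otimes\cdots\otimes\tau_{x^{l-1}}(w)\otimes v_{x^l}(w),
\]
with output $\bigotimes_l\tau_{x^l}(w)$. Now apply the case $k=1$ to this transducer. \qed

\subsection{Proof of Lemma~\ref{lem:delay}}\label{app:delay}

Let $\tilde\tau(w)=\bigotimes_l\tilde\tau_{x^l}(w)$ and $D=\sum_lD_{x^l}\le kA/2$. The hypothesis at $\omega=0$ shows that $\tilde\tau(1)$ is a unit vector. By~\eqref{eq:norm}, each factor has norm at most 1 on the unit circle. The errors of the $k$ factors therefore add:
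\[
\big|\inp{\tilde\tau(1)}{\tilde\tau(e^{\ii\omega})}-e^{\ii D\omega}\big|\le kB^2\omega^2 .
\]
Hence $\|\tilde\tau(e^{\ii\omega})-e^{\ii D\omega}\tilde\tau(1)\|\le\sqrt{2k}\,B|\omega|$. Rounding $D$ up adds at most $|\omega|$. So with $B'=3B\sqrt k$,
\[
\|\tilde\tau(e^{\ii\omega})-e^{\ii\lceil D\rceil\omega}\tilde\tau(1)\|\le\min(2,B'|\omega|).
\]

Take $a(w)=m^{-1/2}\sum_{j<m}w^j$, which satisfies $|a(e^{\ii\omega})|^2\le\pi^2/(m\omega^2)$ on $[-\pi,\pi]$. By Parseval's identity, the squared distance between the coefficient sequences of $a(w)\tilde\tau(w)$ and $a(w)w^{\lceil D\rceil}\tilde\tau(1)$ is at most
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{\pi^2}{m\omega^2}\,\min(4,B'^2\omega^2)\,d\omega\le\frac{4\pi B'}m .
\]
The second sequence is a unit clock state tensored with $\tilde\tau(1)$. It is supported on clock values up to $T=\lceil kA/2\rceil+m$. So its inner product with the final state of the $T$-query algorithm of Lemma~\ref{lem:clock} has real part at least $1-\sqrt{4\pi B'/m}$. Choosing $m=\lceil16\pi B'/\eta^4\rceil$ makes the distance between the two states at most $\eta$. \qed

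\end{document}
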